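# Twistor lines are the real sections of maximal energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simpson asked whether all real sections of the Deligne–Hitchin moduli space are twistor lines, in the hope of characterising the solutions of the self-duality equations by complex analysis. The answer is known to be negative. We prove a corrected statement for SL(2,ℂ) on every compact Riemann surface of genus at least two. Among all real sections through a stable Higgs pair, the twistor line has maximal energy, and it is the only maximiser unless the pair is fixed by the ℂ\*-action. We also classify the real sections through the fixed pairs, and show that every real section through a stable pair solves the self-duality equations on an open dense set. The inequality fails for SL(3,ℂ).

## Introduction

Let $p=(V,\Phi)$ be an $\mathrm{SL}(2,\mathbb C)$ Higgs pair on a compact Riemann surface $M$ of genus at least two. Hitchin's self-duality equations ask for a hermitian metric $h$ on $V$ with
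$$F^h+[\Phi\wedge\Phi^{*h}]=0. \tag{0.1}$$
If $p$ is stable, there is a unique solution $h_0$ of determinant one [Hi]. The flat connections
$$\nabla^{h_0}+\lambda^{-1}\Phi+\lambda\Phi^{*h_0},\qquad \lambda\in\mathbb C^*,$$
then define a holomorphic section $s_p$ of the Deligne–Hitchin moduli space $\mathcal M_{DH}\to\mathbb CP^1$. This is the *twistor line* through $p$. It is real with respect to an antiholomorphic involution covering the antipodal map.

Neither $\mathcal M_{DH}$ nor its involution is defined using (0.1). Simpson [Si1, §4] therefore asked whether every real section is a twistor line, which would describe the solutions of (0.1) in complex analytic terms. Heller and Heller [HH] found counterexamples, the *higher solutions*, which solve (0.1) only away from a union of curves. Other counterexamples are constructed in [BHR], [He] and [HSW]. The problem left open is how the geometry of $\mathcal M_{DH}$ singles out the twistor lines among the real sections.

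We solve this problem by an extremal principle. Beck, Heller and Röser [BeHR] attached to each holomorphic section $s$ an energy $\mathcal E(s)$, defined complex analytically from the first derivative of $s$ at $\lambda=0$. We normalise it so that $\mathcal E(s_p)=\|\Phi\|^2_{h_0}$. Our main result, Theorems 3.2 and 4.2, is the following.

> *Every real section $s$ through a stable Higgs pair $p$ satisfies $\mathcal E(s)\le\mathcal E(s_p)$. If $p$ is not fixed by the $\mathbb C^*$-action, equality holds only for $s=s_p$.*

No hypothesis is made on the sign, the normal bundle or the singularities of $s$, and $s$ may pass through reducible connections. Thus the solution of the self-duality equations is found by maximising a complex analytic functional over the real sections through $p$. The exception at the fixed points is necessary. We show that every real section through a fixed point is $\mathbb C^*$-invariant, which leads to their classification (Corollary 4.4).

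The proof associates to $s$ a solution $h$ of (0.1), possibly indefinite, off the zero set of a real analytic function $\tau$. The energy of $s$ is a renormalised integral of the energy density of $h$, and this density is in general not integrable. However, the product $\tau h$ extends across the singularities. In the definite case, the divergent terms in the Laplacians of $\log|\tau|$ and $\log\|h_0^{-1}h\|$ cancel, and what remains has a sign. The maximum principle then applies.

Section 1 introduces real sections and their energy, and discusses earlier work. Section 2 constructs $h$ and $\tau$. The inequality is proved in Section 3, and its equality case in Section 4. Section 5 extends the result to projective manifolds and gives a counterexample in rank three.

## 1. The Deligne–Hitchin moduli space

An $\mathrm{SL}(2,\mathbb C)$ *$\lambda$-connection* is a holomorphic rank two bundle $V$ with trivialised determinant, together with a holomorphic operator $D\colon V\to V\otimes K$. The operator satisfies $D(fv)=\lambda\,\partial f\,v+fDv$ and induces $\lambda\partial$ on $\det V$. It is *stable* if all invariant line subbundles have negative degree. For $\lambda=0$ it is a Higgs pair. For $\lambda\ne0$ it gives the flat connection $\bar\partial+\lambda^{-1}D$, and stability means irreducibility.

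The space $\mathcal M_{DH}$ is obtained by gluing the moduli spaces of polystable $\lambda$-connections on $M$ and on $\overline M$. Put $\sigma(\lambda)=-1/\bar\lambda$. We use the following standard facts [Si1].

* The stable locus is open and carries local universal families. Stable objects have only scalar endomorphisms.
* Over $\mathbb C^*$, monodromy identifies $\mathcal M_{DH}$ with the product of $\mathbb C^*$ and the character variety.
* The real structure sends $(\lambda,\rho)$ to $(\sigma(\lambda),\bar\rho^{\,\vee})$, where $\bar\rho^{\,\vee}$ is the conjugate dual representation.
* The action $t\cdot(\lambda,V,D)=(t\lambda,V,tD)$ of $\mathbb C^*$ preserves monodromy. Hence a section is $\mathbb C^*$-invariant exactly when its character does not depend on $\lambda$.

### 1.1. Real sections

Throughout Sections 1–4, $s$ is a real holomorphic section and $p=s(0)=(V,\Phi)$ is stable.

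A *lift* of $s$ is a holomorphic family $\mathcal V\to M\times\mathbb C$ of $\mathrm{SL}(2,\mathbb C)$ $\lambda$-connections which equals $p$ at $0$ and has character $s(\lambda)$ at each $\lambda\neq0$. We write $\nabla^\lambda$ for the flat connection on $\mathcal V_\lambda$. If $W\subset M$ is a coordinate disc, Grauert's theorem gives a unimodular holomorphic frame over $W\times\mathbb C$. In such a frame
$$\nabla^\lambda=d+a\,dz,\qquad a=\lambda^{-1}\varphi+a_0+\lambda a_1+\cdots,\qquad \Phi=\varphi\,dz .$$

For a scalar or matrix function $F$ of $\lambda$, put $F^\star(\lambda)=F(\sigma(\lambda))^\dagger$, where $\dagger$ is the conjugate transpose. A sesquilinear pairing $\mathcal V_\lambda\times\mathcal V_{\sigma(\lambda)}\to\mathbb C$ has the local form $(v,w)\mapsto w^\dagger S(z,\lambda)v$. It is parallel if and only if
$$\partial_zS=Sa,\qquad \partial_{\bar z}S=a^\star S. \tag{1.1}$$
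In particular, parallel pairings are real analytic in $z$.

The next lemma reformulates [HH, §1.3] and extends it to sections with reducible values.

**Lemma 1.1.** *The section $s$ has a lift with a parallel pairing $S$, holomorphic in $\lambda\in\mathbb C^*$, such that $S^\star=S$ and $\det S=\varepsilon\in\{1,-1\}$.*

*Proof.* By stability of $p$ and reality, $s(\lambda)$ is irreducible for small and for large $\lambda\in\mathbb C^*$. It is therefore irreducible off a finite $\sigma$-invariant set $\Sigma\subset\mathbb C^*$. Local lifts exist near every point of $\mathbb C\setminus\Sigma$.

Let $\mathcal O$ be the ring of holomorphic germs at a point of $\Sigma$. The germ of $s$ is an $\mathcal O$-valued character which is absolutely irreducible over the fraction field of $\mathcal O$. This field has trivial Brauer group [La], so the character comes from a representation over it. An absolutely irreducible representation with traces in $\mathcal O$ preserves an $\mathcal O$-lattice [Ba]. This gives a local lift. Choose one at one point of each antipodal pair in $\Sigma$, and use its conjugate dual at the other point.

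We may assume that overlaps of the local lifts avoid $\Sigma$. There the lifts are locally isomorphic, uniquely up to scalars. Since $H^2(\mathbb C,\mathcal O^*)=H^1(\mathbb C,\mathcal O^*)=0$, they glue to a family with trivial determinant.

The holomorphic families of parallel pairings form a line bundle over $\mathbb C^*$ with nondegenerate local generators. This follows from reality and Schur's lemma, and at $\Sigma$ from our choice of lifts. Let $S$ be a global generator. Then $S^\star=fS$ with $ff^\star=1$. Writing $f=\lambda^ke^\chi$, we get $(-1)^ke^{\chi+\chi^\star}=1$. The function $\chi+\chi^\star$ is constant and $\star$-invariant, hence real, so $k$ is even.

The determinant of $S$ depends only on $\lambda$ and satisfies $(\det S)^\star=f^2\det S$. Its winding number is therefore $-k$, and it has a holomorphic square root. Dividing by this root gives $\det S=1$ and $S^\star=\pm S$. If the sign is negative, replace $S$ by $iS$. ∎

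For everywhere stable sections, $\varepsilon=1$ and $\varepsilon=-1$ are the *negative* and *positive* sections of [BHR] and [HH].

### 1.2. The energy

For small $\lambda$, identify $\mathcal V_\lambda$ with $V$, smoothly over $M$ and holomorphically in $\lambda$, starting from the identity at $\lambda=0$. Such an identification is obtained by patching local ones with a partition of unity. Then
$$\nabla^\lambda=\lambda^{-1}\Phi+\nabla+\lambda\Psi+O(\lambda^2),\qquad \nabla^{0,1}=\bar\partial_V. \tag{1.2}$$

**Definition 1.2** ([BeHR]). The *energy* of $s$ is $\mathcal E(s)=i\int_M\operatorname{tr}(\Phi\wedge\Psi)$.

Another identification changes $\Psi^{0,1}$ by a $\bar\partial$-exact term. So $\mathcal E(s)$ is the Serre pairing of $\Phi$ with the first order deformation of $V$ along $s$. The functional in [BeHR] is a negative constant multiple of ours.

For a nondegenerate hermitian form $h$ on $V$, we denote by $|\Phi|_h^2$ the real two-form $i\operatorname{tr}(\Phi\wedge\Phi^{*h})$. Thus $\mathcal E(s_p)=\int_M|\Phi|^2_{h_0}$.

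The stable pairs fixed by $\mathbb C^*$ are of two kinds [Hi, §7]. Either $\Phi=0$, or $V=L\oplus L^{-1}$ with $\deg L>0$ and $\Phi$ is a nonzero map $L\to L^{-1}K$.

**Lemma 1.3.** *If $p$ is fixed by $\mathbb C^*$, all sections through $p$ have the same energy.*

*Proof.* There is a holomorphic endomorphism $N$ of $V$ with $[N,\Phi]=\Phi$. Flatness of (1.2) gives $F^\nabla+[\Phi\wedge\Psi]=0$, hence $\operatorname{tr}(\Phi\wedge\Psi)=-\operatorname{tr}(NF^\nabla)$. By Stokes' theorem, the integral of the right hand side is the same for all connections with $\nabla^{0,1}=\bar\partial_V$. ∎

**Remark 1.4** (Related work). By [BHR, Theorem 3.6], a stable negative section is a twistor line if a certain loop admits a Birkhoff factorisation at every point of $M$. This criterion has to be checked pointwise on the surface.

The energy was introduced in [BeHR], where its sign is used to distinguish the examples of [HH] and [BHR] from twistor lines. The sign cannot do this in general, since the grafting sections of [He] have the energy of a twistor line. Invariant sections and their energies are studied in [BBHR]. To our knowledge, no bound on the energy of an arbitrary real section was known.

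Our function $\tau$ generalises the local defining function of the singular curves in [HH, §5]. It is a tau function in the sense of Segal and Wilson [SW]. Relations between tau functions and energy densities appear in $tt^*$-geometry [CV], as does the degeneration of hermitian forms along non-pure loci [HS]. The comparison of two harmonic metrics by a Bochner formula is standard [Si0], and the use of support functions goes back to Calabi [Ca].

## 2. Birkhoff factorisation and the tau function

Fix a lift and a pairing as in Lemma 1.1, and work in a local holomorphic frame. Let $H^2\subset L^2(S^1,\mathbb C^2)$ be the Hardy space and $P$ the orthogonal projection onto it. For $x\in M$, consider the Toeplitz operator $T_Sv=P(S(x)v)$ on $H^2$.

This operator is Fredholm. It is invertible if and only if $S(x)=S_-S_+$, where $S_+$ is holomorphic and invertible on $\mathbb C$ and $S_-$ is so on $\mathbb CP^1\setminus\{0\}$ [CG]. The factors are unique up to a constant matrix. Let $\Omega\subset M$ be the open set where this factorisation exists. It does not depend on the frame.

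On $\Omega$, uniqueness and $S^\star=S$ give
$$S=g^\star hg,\qquad g=1+\lambda g_1+\cdots,\qquad h=h^\dagger,\qquad \det g=1,\qquad\det h=\varepsilon,$$
with $h$ independent of $\lambda$. Invariantly, $g$ is a family of isomorphisms $\mathcal V_\lambda\to V$ and $h$ is a hermitian form on $V$. Since $g^\star$ has no positive Fourier modes,
$$T_S^{-1}P(g^\star hF)=g^{-1}PF\qquad\text{for all }F\in L^2. \tag{2.1}$$

**Lemma 2.1.** *Every point of $M$ has a connected neighbourhood $W$ with a real analytic function $\tau\colon W\to\mathbb R$ such that $W\cap\Omega=\{\tau\ne0\}$ and*
$$\tau h,\qquad \tau^2g(\lambda)^{\pm1}\ \ (|\lambda|<1),\qquad \partial_z\log|\tau|-\operatorname{tr}(g_1\varphi)$$
*extend real analytically to $W$.*

*Proof.* Let $Jv(\lambda)=v(-\lambda)$. On the unit circle $S(-\lambda)^\dagger=S(\lambda)$, so $A=JT_S$ is a real analytic family of self-adjoint Fredholm operators.

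Let $H_0$ be the kernel of $A$ at the given point and $\pi$ the orthogonal projection onto $H_0$. Write $A$ in blocks with respect to $H_0\oplus H_0^\perp$. The block $A_{22}$ is invertible on a small neighbourhood $W$. Put
$$B=\begin{pmatrix}1\\-A_{22}^{-1}A_{21}\end{pmatrix}\colon H_0\to H^2,\qquad m=B^*AB,\qquad \tau=\det m,$$
with $\tau=1$ if $H_0=0$. The finite matrix $m$ is hermitian, and
$$B^*A=m\pi,\qquad \ker A=B(\ker m),\qquad dm=B^*(dA)B .$$
So $A$ is invertible exactly where $\tau\ne0$, and there
$$A^{-1}=Bm^{-1}B^*+(0\oplus A_{22}^{-1}). \tag{2.2}$$

By Cramer's rule, $\tau T_S^{-1}$ extends analytically. By (2.1), $T_S^{-1}\xi=g^{-1}h^{-1}\xi$ for constant $\xi\in\mathbb C^2$. Hence $\tau g^{-1}h^{-1}$ extends, and so does its value $\tau h^{-1}$ at $\lambda=0$. Taking adjugates of $2\times2$ matrices and multiplying gives the assertions on $h$ and $g$.

For $v\in H^2$ we have $av=P(av)+\lambda^{-1}\varphi\,v(0)$. Thus (1.1) gives
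$$\partial_zA=AT_a+R,\qquad Rv=JP\big(\lambda^{-1}S\varphi\,v(0)\big),$$
where $R$ has rank at most two. Consequently
$$\partial_z\log|\tau|=\operatorname{tr}(m^{-1}\partial_zm)=\operatorname{tr}(\pi T_aB)+\operatorname{tr}(Bm^{-1}B^*R).$$
By (2.2), this differs from $\operatorname{tr}(A^{-1}R)$ by a function analytic on $W$. By (2.1),
$$A^{-1}Rv=g^{-1}P\big(\lambda^{-1}g\varphi\,v(0)\big).$$
The value of this function at $\lambda=0$ is $g_1\varphi\,v(0)$. Hence $\operatorname{tr}(A^{-1}R)=\operatorname{tr}(g_1\varphi)$. ∎

**Lemma 2.2.** *The set $\Omega$ is dense in $M$.*

*Proof.* Otherwise $\Omega$ is empty, by Lemma 2.1 and the connectedness of $M$. Then each matrix $m$ above is singular throughout $W$. Linear algebra over the fraction field of the analytic functions gives an analytic map $v\colon W\to H^2$, not identically zero, with $T_Sv=0$. Thus $Sv$ has only Fourier modes $\le-1$.

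We use the identity $\det(Sv,Sv')=\varepsilon\det(v,v')$ three times.

* Let $v'=\partial_zv+av$. Then $v'$ has modes $\ge-1$, and $Sv'=\partial_z(Sv)$ has modes $\le-1$. So $\det(v,v')$ has only modes that are both $\ge-1$ and $\le-2$, and it vanishes.
* Let $v'=\partial_{\bar z}v$. Then $v'$ has modes $\ge0$, and $Sv'=\partial_{\bar z}(Sv)-a^\star Sv$ has modes $\le0$. Again $\det(v,v')=0$.
* If $v'$ is any other element of $\ker T_S$, the same count gives $\det(v,v')=0$.

Cover $M$ by finitely many such neighbourhoods. For all $0<|\lambda|<1$ outside a countable set, none of the sections $v(\cdot,\lambda)$ vanishes identically. By the first two computations and analyticity, each takes values in a single $\nabla^\lambda$-parallel line over $W$. By the third, these lines agree on overlaps. So $\nabla^\lambda$ is reducible for arbitrarily small $\lambda$, contradicting the stability of $p$. ∎

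**Theorem 2.3.** *On the open dense set $\Omega$,*
$$g\circ\nabla^\lambda\circ g^{-1}=\nabla^h+\lambda^{-1}\Phi+\lambda\Phi^{*h}. \tag{2.3}$$
*In particular $h$ solves (0.1). It is definite if $\varepsilon=1$ and indefinite if $\varepsilon=-1$.*

*Moreover, there are a function $T$ on $M$, locally equal to $|\tau|$ times a positive smooth function, and a smooth real two-form $e$ on $M$, such that*
$$i\partial\bar\partial\log T=e-|\Phi|^2_h\quad\text{on }\Omega,\qquad \int_Me=\mathcal E(s). \tag{2.4}$$

*Proof.* In a holomorphic frame, write the left hand side of (2.3) as $d+\alpha\,dz+\beta\,d\bar z$. Then $\alpha=\lambda^{-1}\varphi+O(1)$ and $\beta=O(\lambda)$. These connections preserve the pairing $h$, so $\partial_zh=h\alpha+\beta^\star h$. Comparing powers of $\lambda$ gives $\alpha=\lambda^{-1}\varphi+h^{-1}\partial_zh$ and $\beta=\lambda\varphi^{*h}$. This is (2.3), and flatness gives (0.1).

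Let $\tau_j,\tau_k$ be two of the local functions of Lemma 2.1. A change of frame changes $\operatorname{tr}(g_1\varphi)$ by an analytic function. So $\partial\log|\tau_j/\tau_k|$ extends analytically over the overlap, and hence so does the real closed form $d\log|\tau_j/\tau_k|$. Choose an analytic primitive $\chi$ near a point of the overlap. Then $\tau_j^2=c\,e^{2\chi}\tau_k^2$ on some open set, with a constant $c>0$. By analyticity this holds on a neighbourhood of the point. Thus $\log|\tau_j/\tau_k|$ extends smoothly. Patching the functions $\log|\tau_j|$ with a partition of unity defines $\log T$.

In the identification (1.2), write $g=1+\lambda G+\cdots$. Locally $G-g_1$ extends smoothly across $M\setminus\Omega$. Hence
$$\kappa=\partial\log T-\operatorname{tr}(G\Phi)$$
is a smooth $(1,0)$-form on $M$. The $(0,1)$-part of (2.3) gives $\Phi^{*h}=\Psi^{0,1}-\bar\partial G$. Therefore
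$$\partial\bar\partial\log T=-d\kappa+\operatorname{tr}(\Phi\wedge\bar\partial G)=-d\kappa+\operatorname{tr}(\Phi\wedge\Psi)-\operatorname{tr}(\Phi\wedge\Phi^{*h}).$$
This is (2.4) with $e=i\operatorname{tr}(\Phi\wedge\Psi)-i\,d\kappa$. The form $e$ is real on $\Omega$, hence on $M$. ∎

## 3. The energy inequality

We compare $h$ with the smooth solution $h_0$. The endomorphism $k=h_0^{-1}h$ is self-adjoint for $h_0$ and has determinant $\varepsilon$. If $\varepsilon=1$, its eigenvalues are $\pm(e^u,e^{-u})$ with $u\ge0$. If $\varepsilon=-1$, they are $(e^u,-e^{-u})$ with $u\in\mathbb R$.

Where the eigenvalues are distinct, choose a smooth local $h_0$-unitary eigenframe, ordered as above. In this frame write
$$\Phi=(\varphi_{ij})\,dz,\qquad \bar\partial_V=\bar\partial+(\eta_{ij})\,d\bar z .$$

**Lemma 3.1.** *If $\varepsilon=1$, then on $\{u>0\}$*
$$i\partial\bar\partial u-|\Phi|_h^2+|\Phi|_{h_0}^2=\Big((e^{2u}-1)|\eta_{12}|^2+(1-e^{-2u})\big(|\eta_{21}|^2+2|\varphi_{21}|^2\big)\Big)\,i\,dz\wedge d\bar z. \tag{3.1}$$
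*If $\varepsilon=-1$, then on $\Omega$*
$$|\Phi|_{h_0}^2-|\Phi|_h^2=\Big((1+e^{2u})|\varphi_{12}|^2+(1+e^{-2u})|\varphi_{21}|^2\Big)\,i\,dz\wedge d\bar z. \tag{3.2}$$

*Proof.* Since $\varphi^{*h}=k^{-1}\varphi^\dagger k$,
$$\operatorname{tr}(\varphi\varphi^{*h})=2|\varphi_{11}|^2+\varepsilon e^{2u}|\varphi_{12}|^2+\varepsilon e^{-2u}|\varphi_{21}|^2. \tag{3.3}$$
This gives (3.2).

Let $\varepsilon=1$. Replacing $h$ by $-h$ does not affect (0.1), so assume locally that $h>0$. The eigenlines are orthogonal for both metrics. The off-diagonal entries of $\nabla^h$ are
$$\eta_{12}\,d\bar z-e^{-2u}\bar\eta_{21}\,dz\qquad\text{and}\qquad \eta_{21}\,d\bar z-e^{2u}\bar\eta_{12}\,dz .$$
The upper diagonal entry is the Chern connection of $h$ on the first eigenline, for the holomorphic structure $\bar\partial+\eta_{11}d\bar z$. Denote its curvature by $F_1^h$. The upper diagonal entry of (0.1) reads
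$$F_1^h+\Big(e^{2u}\big(|\varphi_{12}|^2+|\eta_{12}|^2\big)-e^{-2u}\big(|\varphi_{21}|^2+|\eta_{21}|^2\big)\Big)dz\wedge d\bar z=0 .$$
The same equation holds for $h_0$ with $u$ replaced by $0$, and $F_1^h=F_1^{h_0}-\partial\bar\partial u$. Subtracting gives
$$\partial_z\partial_{\bar z}u=(e^{2u}-1)\big(|\varphi_{12}|^2+|\eta_{12}|^2\big)+(1-e^{-2u})\big(|\varphi_{21}|^2+|\eta_{21}|^2\big).$$
Now use (3.3) for $h$ and for $h_0$. The terms in $|\varphi_{12}|^2$ cancel, and (3.1) remains. ∎

**Theorem 3.2.** *Every real section $s$ through a stable Higgs pair $p$ satisfies*
$$\mathcal E(s)\le\mathcal E(s_p).$$

*Proof.* On $\Omega$ define
$$w=\begin{cases}\log T+u&\text{if }\varepsilon=1,\\ \log T&\text{if }\varepsilon=-1.\end{cases}$$
If $\varepsilon=1$, then locally $e^w=(T/|\tau|)\,\|\tau k\|$, where the norm is the operator norm for $h_0$. By Lemma 2.1, $\tau k$ extends smoothly. So in both cases $w$ extends to a continuous function $M\to[-\infty,\infty)$, finite on $\Omega$.

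We claim that near every point $x$ with $w(x)>-\infty$ there is a smooth function $\psi$ with
$$\psi\le w,\qquad\psi(x)=w(x),\qquad i\partial\bar\partial\psi\ge e-|\Phi|_{h_0}^2\ \text{ at }x. \tag{3.4}$$
There are four cases.

1. Suppose $\varepsilon=-1$. Then $x\in\Omega$. Take $\psi=w$ and use (2.4) and (3.2).
2. Suppose $\varepsilon=1$, $x\in\Omega$ and $u(x)>0$. Take $\psi=w$ and use (2.4) and (3.1).
3. Suppose $\varepsilon=1$, $x\in\Omega$ and $u(x)=0$. Take $\psi=\log T$. Then $\psi\le w$ because $u\ge0$. Since $h=\pm h_0$ at $x$, (2.4) gives equality in the last condition.
4. Suppose $\varepsilon=1$ and $x\notin\Omega$. The self-adjoint endomorphism $\tau k$ is nonzero at $x$, and its determinant $\tau^2$ vanishes there. So its eigenvalues at $x$ have different absolute values. Hence $w$ is smooth near $x$, and $u>0$ at all nearby points of $\Omega$. Take $\psi=w$. The inequality follows from case 2 by continuity and Lemma 2.2.

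Put $\delta=\mathcal E(s)-\mathcal E(s_p)$, and let $\omega$ be an area form of total area one. By (2.4), the form $e-|\Phi|_{h_0}^2-\delta\omega$ has integral zero. So there is a smooth real function $f$ with
$$i\partial\bar\partial f=e-|\Phi|_{h_0}^2-\delta\omega .$$
Let $x$ be a maximum point of $w-f$, and let $\psi$ be as in (3.4). Then $\psi-f$ has a local maximum at $x$, so at this point
$$0\ge i\partial\bar\partial(\psi-f)\ge\delta\omega .$$
Thus $\delta\le0$. ∎

**Lemma 3.3.** *Suppose that $\mathcal E(s)=\mathcal E(s_p)$. Then $w$ is finite on $M$. If $\varepsilon=1$, then $\eta_{12}=\eta_{21}=\varphi_{21}=0$ on $\{u>0\}$. If $\varepsilon=-1$, then $\Omega=M$ and $\varphi_{12}=\varphi_{21}=0$.*

*Proof.* Here $\delta=0$. Let $\chi$ be harmonic on a coordinate disc and let $c>0$. By (3.4), the function $w-f-\chi+c|z|^2$ has no finite interior maximum. Letting $c\to0$ shows that $w-f$ is subharmonic. Since $M$ is compact, $w-f$ is constant. Hence $w$ is smooth and $i\partial\bar\partial w=e-|\Phi|^2_{h_0}$. By (2.4), the right hand side of (3.1), respectively (3.2), vanishes. ∎

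## 4. Real sections of maximal energy

Lemma 3.3 provides a local symmetry of the solution $h$. We first show that such a symmetry has global consequences, even across the singular set.

**Lemma 4.1.** *Let $\varepsilon=1$. Suppose that on a disc $U\subset\Omega$ there is a holomorphic endomorphism $Q$ of $V$ which is self-adjoint for $h$ and has eigenvalues $1$ and $-1$.*

1. *If $[Q,\Phi]=0$ on $U$, then $\Omega=M$.*
2. *If $[Q,\Phi]=2\Phi\neq0$ on $U$, then $s$ is $\mathbb C^*$-invariant.*

*Proof.* Being holomorphic and self-adjoint, $Q$ is parallel for $\nabla^h$. Let $\widetilde M$ be the universal cover of $M$, and fix a lift of $U$ to it.

(1) By (2.3), $\hat Q=g^{-1}Qg$ is $\nabla^\lambda$-parallel over $U$. Extend it by parallel transport to a holomorphic endomorphism over $\widetilde M\times\mathbb C^*$. In local frames, its negative Laurent coefficients in $\lambda$ are holomorphic in $z$. They vanish over $U$, and this vanishing propagates along chains of discs. So $\hat Q$ is holomorphic on $\widetilde M\times\mathbb C$. The identities
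$$\hat Q^2=1,\qquad\operatorname{tr}\hat Q=0,\qquad S\hat Q=\hat Q^\star S$$
hold over $U$, and hence everywhere by parallel transport.

At any $x\in\widetilde M$, the eigenlines of $\hat Q$ form two trivial line bundles over $\mathbb C$. In an adapted frame $S(x)$ is diagonal. Its diagonal entries are nowhere zero and $\star$-invariant, so they have winding number zero. Splitting the Laurent series of their logarithms factorises $S(x)$. Thus $\Omega=M$.

(2) Now $\Phi$ is nilpotent on $U$, hence on $M$. Its kernel defines a holomorphic line subbundle. Over $U$, the endomorphism $Q$ equals $1$ on this subbundle and $-1$ on its $h$-orthogonal complement. Define $Q$ on all of $\Omega$ by this rule. For $0<t<1$ and $0<|\lambda|<1$, put
$$\Xi=g(t\lambda)^{-1}\,t^{-Q/2}\,g(\lambda)\colon\ \mathcal V_\lambda\to\mathcal V_{t\lambda}\qquad\text{over }\Omega .$$
Conjugation by $t^{-Q/2}$ multiplies $\Phi$ by $t^{-1}$ and $\Phi^{*h}$ by $t$. So $\Xi$ is parallel over $U$, by (2.3). Let $\widetilde\Xi$ be its parallel extension from $U$ to $\widetilde M$.

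Near any point of $M$, let $v$ be a holomorphic generator of the kernel bundle. By Lemma 2.1, the product of $\Xi$ with a power of $\tau$ and with $\tau h(v,v)$ extends analytically. These factors do not vanish on $\Omega$. The identity theorem, applied along chains of discs, now shows that $\widetilde\Xi$ equals the pull-back of $\Xi$ on the whole preimage of $\Omega$.

This preimage is dense, so $\widetilde\Xi$ is invariant under deck transformations. Hence $\nabla^\lambda$ and $\nabla^{t\lambda}$ are isomorphic on $M$. The character of $s$ is holomorphic in $\lambda$, so it is constant. ∎

**Theorem 4.2.** *Let $s$ be a real section through a stable Higgs pair $p$.*

1. *If $p$ is not fixed by $\mathbb C^*$, then $\mathcal E(s)=\mathcal E(s_p)$ holds only for $s=s_p$.*
2. *If $p$ is fixed by $\mathbb C^*$, then $\mathcal E(s)=\mathcal E(s_p)$ and $s$ is $\mathbb C^*$-invariant.*

*Proof.* We show that $\mathcal E(s)=\mathcal E(s_p)$ implies that $s=s_p$ or that $s$ is invariant. This proves (1), because an invariant section passes through a fixed point. It also proves (2), by Lemma 1.3 and because the twistor line through a fixed point is invariant.

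Let $\varepsilon=-1$. By Lemma 3.3, $\Omega=M$, and $\Phi$ is diagonal with respect to the smooth splitting of $V$ into the eigenlines of $k$. Suppose $\Phi\ne0$. Away from the zeros of $\Phi$ these lines are its eigenlines, so they are holomorphic there, and hence everywhere by continuity. Then $p$ is a direct sum, contradicting stability. So $\Phi=0$, and (2.3) shows that every $\nabla^\lambda$ is isomorphic to $\nabla^h$. Thus $s$ is invariant.

Let $\varepsilon=1$. If $\Omega=M$, then $h$ or $-h$ is a positive solution of (0.1) on $M$ with determinant one. It equals $h_0$ by uniqueness, and (2.3) gives $s=s_p$. It therefore suffices to show that $\Omega=M$ or that $s$ is invariant.

If $u\equiv0$, then $w=\log T$ is finite, so $\Omega=M$. Otherwise work on $\{u>0\}$, where $\eta_{12}=\eta_{21}=\varphi_{21}=0$. There $Q=\operatorname{diag}(1,-1)$ is holomorphic and self-adjoint for $h$. The Chern connection of $h_0$ is diagonal, so the off-diagonal entry of (0.1) for $h_0$ gives
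$$\bar\varphi_{11}\varphi_{12}=0 .$$
If $\varphi_{12}$ vanishes identically, Lemma 4.1(1) gives $\Omega=M$. If not, then $\varphi_{12}\neq0$ and $\varphi_{11}=0$ on some disc, and Lemma 4.1(2) shows that $s$ is invariant. ∎

The stable pairs that are not fixed by $\mathbb C^*$ are dense, and $s_p$ depends continuously on $p$. We obtain the corrected form of Simpson's statement.

**Corollary 4.3.** *A real section through a stable pair $p$ that is not fixed by $\mathbb C^*$ is a twistor line if and only if it has maximal energy among the real sections through $p$. The other stable twistor lines are limits of these. For every stable $p$,*
$$\|\Phi\|^2_{h_0}=\max\{\mathcal E(s): s\text{ real},\ s(0)=p\}.$$

The harmonic metric is recovered from the maximiser by the factorisation $S=g^\star hg$. At the fixed points we can list all real sections.

**Corollary 4.4.** *Evaluation at $\lambda=1$ gives the following bijections.*

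1. *The real sections through a stable pair $(V,0)$ correspond to the holomorphic $\mathrm{SL}(2,\mathbb C)$-connections on $V$ whose monodromy is conjugate into $\mathrm{SU}(2)$ or $\mathrm{SL}(2,\mathbb R)$.*
2. *The real sections through a fixed pair $(L\oplus L^{-1},\Phi)$ correspond to the branched projective structures on $M$ with branch divisor $\operatorname{div}\Phi$ and monodromy conjugate into $\mathrm{PSL}(2,\mathbb R)$.*

*Proof.* By Theorem 4.2, these sections are the closures of the $\mathbb C^*$-orbits of irreducible flat connections which have real character and limit $p$. Conversely, each such orbit extends over $\infty$ by reality. An irreducible representation has real character exactly when it is conjugate into $\mathrm{SU}(2)$ or $\mathrm{SL}(2,\mathbb R)$.

The limit of an orbit is described in [Si2]. If the underlying holomorphic bundle is semistable, the limit is the class of that bundle with zero Higgs field. This gives (1).

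Otherwise the limit is $L\oplus L^{-1}$, where $L$ is the destabilising subbundle and the Higgs field is its second fundamental form. The monodromy is then not unitary. Projectivising gives a branched projective structure with branch divisor $\operatorname{div}\Phi$. Conversely, the flat $\mathbb CP^1$-bundle of such a structure has a section with normal bundle $K^{-1}(\operatorname{div}\Phi)=L^{-2}$. It lifts to $\mathrm{SL}(2,\mathbb C)$, and exactly one lift has destabilising subbundle $L$. This lift is irreducible, because $\deg L>0$ and $L$ is not parallel. This gives (2). ∎

**Remark 4.5.** For the uniformising Higgs pair, $\Phi$ has no zeros. So the real sections through it are precisely those attached in [He] to projective structures with real monodromy. Grafting provides infinitely many of them, so the exception in Theorem 4.2 cannot be removed.

## 5. Higher dimension and higher rank

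Simpson's question makes sense on any smooth projective variety $Y$. Fix a smooth curve $C\subset Y$ that is a complete intersection of very ample divisors. Define the energy of an $\mathrm{SL}(2,\mathbb C)$-section for $Y$ as the energy of its restriction to $C$.

**Corollary 5.1.** *Let $s$ be a real section of the $\mathrm{SL}(2,\mathbb C)$ Deligne–Hitchin space of $Y$, with $p=s(0)$ stable. Then $\mathcal E(s)\le\mathcal E(s_p)$. Equality implies that $s=s_p$ or that $s$ is $\mathbb C^*$-invariant.*

*Proof.* By the Lefschetz theorem, $\pi_1(C)\to\pi_1(Y)$ is surjective. So $s_p$ restricts to a twistor line with irreducible monodromy. In particular $p|_C$ is stable, and $C$ has genus at least two. Surjectivity also shows that equality of sections and $\mathbb C^*$-invariance can be tested on $C$. Apply Theorems 3.2 and 4.2. ∎

The rank, on the other hand, cannot be raised in Theorem 3.2.

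**Example 5.2.** Let $\hat M\to M$ be a connected unramified cyclic cover of degree three. Choose a holomorphic one-form $\theta\neq0$ on $\hat M$ on which a deck generator acts by $e^{2\pi i/3}$. For $r>0$, consider the flat line bundles on $\hat M$ given by
$$d+\frac{\lambda-r}{\lambda y}\,\theta+(1+r\lambda)\,y\,\bar\theta,\qquad y^3=\frac{\lambda-r}{1+r\lambda}.$$

Changing the cube root $y$ amounts to a deck transformation. So the direct images are flat $\mathrm{SL}(3,\mathbb C)$-bundles on $M$ whose isomorphism classes depend only on $\lambda$. Both coefficients tend to zero at $\lambda=r$ and $\lambda=-1/r$. The characters therefore extend holomorphically over these two points, where they are reducible. The substitution $(\lambda,y)\mapsto(-1/\bar\lambda,-1/\bar y)$ replaces each connection by its conjugate dual.

Near $\lambda=0$, take the branch with $y(0)=-r^{1/3}$. The family extends over $0$ as the direct image $p$ of a Higgs line bundle with Higgs field $r^{2/3}\theta$. The pair $p$ is stable, since its pull-back is a sum of three non-isomorphic Higgs line bundles of degree zero that are permuted cyclically. We obtain a real section $s$ through $p$.

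The derivative of $(1+r\lambda)y$ at $0$ is $r^{-2/3}(1-2r^2)/3$. With $\|\theta\|^2=i\int_{\hat M}\theta\wedge\bar\theta$, this gives
$$\mathcal E(s)=\tfrac13(1-2r^2)\,\|\theta\|^2,\qquad \mathcal E(s_p)=r^{4/3}\,\|\theta\|^2 .$$
Hence $\mathcal E(s)>\mathcal E(s_p)$ for small $r$.
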